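\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Np}{\mathrm{N}\mathfrak{p}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
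\newcommand{\ord}{\operatorname{ord}}

\title{Convergence of volumes under reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the volumes of the reductions of a divisor on a projective variety over a global field converge to the volume of the divisor, with error $O((\log \Np)^{-1/2})$ at a prime $\p$. The error can be positive at every prime. The bound cannot be replaced by a negative power of $\Np$ over $\F_2(t)$, nor over $\Q$ if there are infinitely many Mersenne primes. We also show that the volume is upper semicontinuous over an arbitrary Noetherian base. As applications, epsilon multiplicities and Waldschmidt constants converge under reduction modulo $p$, with logarithmic error bounds.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants in commutative algebra and algebraic geometry are limits of normalized lengths. Each single length is unchanged by reduction modulo a large prime $p$, but how large $p$ must be depends on the term of the sequence. One therefore asks whether the invariants of the reductions converge as $p\to\infty$, and how fast. $F$-pure thresholds converge to the log canonical threshold by the work of Hara and Yoshida \cite{HY}. For Hilbert--Kunz multiplicities, Trivedi \cite{Tr} proved convergence in the two-dimensional graded case, with error $O(1/p)$. See \cite{BLM}, \cite{CR}, \cite{LP} for further work on this question and on its analog for the $F$-signature.

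We study the question for the volume of a divisor, through which epsilon multiplicities and Waldschmidt constants can be expressed. Positivity is not constant on a dense open subset of a family. Langer \cite{Lan} showed that a nef line bundle may fail to be nef modulo infinitely many primes, and Lesieutre \cite{Le} found a similar phenomenon for $\R$-divisors in complex families. For families in characteristic zero, Jiao \cite{Ji} proved that the volume is nevertheless upper semicontinuous. We prove convergence in the arithmetic setting, in every dimension and with a bound for the error.

Let $X$ be a geometrically integral projective variety over a global field $K$, and let $D$ be an $\R$-Cartier $\R$-divisor on $X$. Fix a model of $(X,D)$ as in Definition \ref{model}, and write $D_\p$ for the reduction at a prime $\p$ of norm $\Np$.

\begin{thm}[Theorem \ref{main}]\label{1.1}
We have $\vol(D_\p)\ge \vol(D)$ for all $\p$, and there is a constant $C$ such that, for all $0<\varepsilon\le 1$,
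\[
\sum_{\p:\ \vol(D_\p)\ge \vol(D)+\varepsilon}\log \Np\le \frac{C}{\varepsilon^2}.
\]
In particular, $\vol(D_\p)=\vol(D)+O\big((\log\Np)^{-1/2}\big)$.
\end{thm}

The proof has two steps. First, the Frobenius morphism gives the inequalities
\[
h^0(M-nH)\le \frac{\vol(M)}{n!}\le h^0\big(M+(H^n-1)H\big)
\]
for every line bundle $M$ and every very ample $H$ on an $n$-dimensional variety. They do not involve $p$, and so they pass to characteristic zero. They show that a jump of the volume by $\varepsilon$ is already visible in a single linear system of degree about $1/\varepsilon$. Second, this linear system is the kernel of a matrix of controlled height, and the product formula limits the primes at which its rank drops.

The comparison of $F^e_*\sO_X$ with a bundle pulled back from a Noether normalization, used in the first step, goes back to Hochster and Huneke \cite[Lemma 6.5]{HH}. Uniform estimates of this kind are central to the work of Tucker \cite{Tu} and Smirnov \cite{Sm} on Hilbert--Kunz multiplicities. Frobenius was applied to volumes by Takagi \cite{Ta}, and upper bounds for $h^0$ in terms of volumes were obtained in another way by Chen \cite{Ch}.

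The first step also extends the semicontinuity of the volume to all Noetherian bases, including those of mixed characteristic (Corollary \ref{usc}). Epsilon multiplicities and Waldschmidt constants are treated in Corollaries \ref{eps} and \ref{wald}. Our last result explains why a logarithm appears in Theorem \ref{1.1}.

\begin{thm}[Theorem \ref{example}]\label{1.2}
Let $b\in K^\times$ be an element which is not a root of unity. There is a line bundle $L$ on a smooth projective rational fourfold over $K$ such that
\[
\vol(L_\p)-\vol(L)\ge \frac{3}{160\,N^5}
\]
for all but finitely many $\p$, where $N$ is the multiplicative order of $b$ modulo $\p$.
\end{thm}

Thus the error is at least a positive constant times $(\log\Np)^{-5}$ at infinitely many primes of $\F_2(t)$, and at every large Mersenne prime of $\Q$. We do not determine the best exponent, and we do not settle the convergence problem for Hilbert--Kunz multiplicities.

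\section{Volumes of divisors}

This section collects the standard facts on volumes that we need. A \emph{variety} is a geometrically integral projective scheme of dimension $n\ge1$ over a field. Line bundles are written additively, and an \emph{$\R$-divisor} is a finite $\R$-linear combination of line bundles.

\begin{defn}
The \emph{volume} of a line bundle $L$ on a variety $X$ is
\[
\vol(L)=\lim_{m\to\infty}\frac{h^0(X,mL)}{m^n/n!}.
\]
\end{defn}

The limit exists in every characteristic \cite{Ta}, \cite{LM}, and it is unchanged by extension of the ground field.

\begin{prop}[{\cite[Section 2.2.C]{La}, \cite{Cu15}}]\label{basic}
Let $X$ be a variety of dimension $n$.
\begin{enumerate}
\item[(i)] The volume extends to a locally Lipschitz function on $N^1(X)_\R$, homogeneous of degree $n$, which is positive exactly on the big cone.
\item[(ii)] If $E$ is pseudoeffective, then $\vol(D+E)\ge\vol(D)$. If $D$ is nef, then $\vol(D)=D^n$.
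\item[(iii)] For line bundles $L$ and $L'$, we have $h^0(mL+L')=\vol(L)m^n/n!+o(m^n)$.
\end{enumerate}
\end{prop}

\section{Models and reductions}

Throughout this section, $K$ is a global field. Let $\Sigma$ be a nonempty finite set of places containing the archimedean ones, and let $A$ be the ring of $\Sigma$-integers. A \emph{prime} is a maximal ideal $\p$ of $A$, and $\Np=\#(A/\p)$. We normalize the absolute values so that the product formula reads
\begin{equation}\label{product}
\sum_{\p}\ord_\p(a)\log\Np=\sum_{v\in\Sigma}\log|a|_v\qquad(0\ne a\in A).
\end{equation}

\begin{defn}\label{model}
Let $X$ be a variety over $K$ with finitely many given line bundles. A \emph{model} is a flat projective $A$-scheme $\sX$ with generic fiber $X$ and with geometrically integral fibers, together with extensions of the line bundles. Restrictions to the fiber over $\p$ are called \emph{reductions} and carry the subscript $\p$.
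\end{defn}

Models exist after enlarging $\Sigma$, and any two agree after enlarging it further. The next proposition bounds the total jump of $h^0$ over all primes. It uses the determinant argument familiar from Diophantine approximation.

\begin{prop}\label{height}
Let $L_1,\dots,L_r$ be relatively very ample line bundles on a model $\sX$ of an $n$-dimensional variety. After enlarging $\Sigma$, there is a constant $C$ such that, for every integer $m\ge1$ and every $M=\sum u_iL_i$ with $u_i\in\Z$ and $|u_i|\le m$,
\[
\sum_\p\big(h^0(X_\p,M_\p)-h^0(X,M)\big)\log\Np\le Cm^{n+1}.
\]
\end{prop}

\begin{proof}
Put $H=\sum L_i$ and $R=\bigoplus_{j\ge0}H^0(\sX,jH)$. We make three choices. Each may enlarge $\Sigma$, and none depends on $M$.

(a) Choose nonzero sections $\beta_i,\beta_i'$ of $L_i$ and $\gamma_i$ of $H-L_i$ on $X$ such that every $\beta_j'$ is a nonzerodivisor on the zero scheme of every $\beta_i$. This is possible because $K$ is infinite and $L_j$ is globally generated. By generic flatness, we may assume that the sections extend to $\sX$ and have the same properties on every fiber. Put $f_i=\beta_i\gamma_i$ and $g_i=\beta_i'\gamma_i$, which lie in $R_1$.

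(b) By Serre vanishing and generic base change, we may assume that every $R_j$ is a projective $A$-module with $R_j/\p R_j=H^0(X_\p,jH_\p)$ for all $\p$.

(c) Choose $n+1$ sections of $H$ without common zeros on $\sX$. Then $R$ is a finite torsion-free graded module over $P=A[x_0,\dots,x_n]$. Hence there are homomorphisms of graded $P$-modules
\[
Q'\twoheadrightarrow R\hookrightarrow Q
\]
with $Q'$ and $Q$ free of finite rank. By generic freeness, we may assume that $Q/R$ is flat over $A$, so that $R\to Q$ stays injective modulo every $\p$. Let $\theta\colon Q'\to Q$ be the composite. Lift multiplication by $f_i$ and by $g_i$ to $P$-linear endomorphisms $\varphi_i$ and $\psi_i$ of $Q'$ of degree one.

Now write $M=mH-\sum b_iL_i$, where $b_i=m-u_i\in[0,2m]$. Put $b=\sum b_i$, $\beta=\prod\beta_i^{b_i}$ and $\beta'=\prod(\beta_i')^{b_i}$. Consider the map
\begin{equation}\label{map}
R_m^{\oplus2}\to R_{m+b},\qquad (s,s')\mapsto s\prod f_i^{b_i}-s'\prod g_i^{b_i}.
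\end{equation}
On any fiber, its kernel consists of the pairs with $\beta s=\beta's'$, because the fiber is integral. By (a), $\beta'$ is a nonzerodivisor modulo $\beta$. These pairs are therefore exactly the pairs $(\beta't,\beta t)$ with $t$ a section of $M$. Hence
\[
k_\p:=h^0(X_\p,M_\p)-h^0(X,M)
\]
is the amount by which the rank of \eqref{map} drops modulo $\p$.

By (c), on every fiber \eqref{map} has the same rank as
\[
T\colon (Q'_m)^{\oplus2}\to Q_{m+b},\qquad
(s,s')\mapsto\theta\big(\varphi_1^{b_1}\cdots\varphi_r^{b_r}s-\psi_1^{b_1}\cdots\psi_r^{b_r}s'\big).
\]
Write $T$ as a matrix over $A$ in the monomial bases. Up to sign, its entries are coefficients in products of at most $2rm+1$ matrices of polynomials, taken from a fixed finite list. So there is $C_1$ such that all entries have absolute value at most $C_1^m$ at each $v\in\Sigma$. The rank $\rho$ of $T$ over $K$ is $O(m^n)$.

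If $\rho=0$, all $k_\p$ vanish. Otherwise let $\Delta$ be a nonzero $\rho\times\rho$ minor. Expanding the determinant gives
\[
\log|\Delta|_v\le C_2(\rho\log\rho+\rho m)\le C_3m^{n+1}\qquad(v\in\Sigma).
\]
Modulo $\p$, the corresponding submatrix has rank at most $\rho-k_\p$. Its Smith normal form over $A_\p$ then shows that $\ord_\p(\Delta)\ge k_\p$. The assertion follows from \eqref{product}.
\end{proof}

\section{Volumes and the Frobenius morphism}

We now place the volume of a line bundle between the dimensions of two nearby linear systems.

\begin{lem}\label{frob}
Let $X$ be an $n$-dimensional variety over an algebraically closed field of characteristic $p>0$. Let $H$ be very ample, and put $d=H^n$. For every $q=p^e$, there are injections
\[
\sG\hookrightarrow F^e_*\sO_X\hookrightarrow\sG\otimes\sO_X\big((d-1)H\big),
\]
where $\sG$ is a direct sum of $q^n$ line bundles of the form $\sO_X(-jH)$ with $0\le j\le n$.
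\end{lem}

\begin{proof}
General sections $x_0,\dots,x_n$ of $H$ define a finite separable morphism $\pi\colon X\to\PP^n$ of degree $d$. For a further general section $z$, the function $z/x_0$ generates the extension of function fields. Thus $(x_0:\dots:x_n:z)$ maps $X$ birationally onto a hypersurface $g=0$ of degree $d$, with $g$ monic in $z$. By separability, $c=\partial g/\partial z$ gives a nonzero section of $(d-1)H$.

The monomials in $x_0,\dots,x_n$ whose exponents are less than $q$ and whose degree is divisible by $q$ decompose $F^e_*\sO_{\PP^n}$ into $q^n$ line bundles $\sO(-j)$ with $0\le j\le n$. Put $\sG=\pi^*F^e_*\sO_{\PP^n}$. The natural map $\sG\to F^e_*\sO_X$ is an isomorphism at the generic point, since $\pi$ is separable. As $\sG$ is locally free, the map is injective.

It remains to show that $c$ multiplies $F^e_*\sO_X$ into $\sG\otimes\sO_X((d-1)H)$. Let $\Spec B\to\Spec P$ be the restriction of $\pi$ over a standard affine chart, and dehomogenize $z$ and $c$. On this chart, $F^e_*\sO_X$ corresponds to $B^{1/q}$ and $\sG$ to $B[P^{1/q}]$. By separability, $z$ generates the fraction field of $B^{1/q}$ over that of $P^{1/q}$, with minimal polynomial $g$. The ring $P^{1/q}$ is normal, and $B^{1/q}$ is integral over it. The derivative of the minimal polynomial of an integral separable generator over a normal domain lies in the conductor \cite[Theorem 12.1.1]{HS}. Hence
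\[
cB^{1/q}\subseteq P^{1/q}[z]\subseteq B[P^{1/q}].\qedhere
\]
\end{proof}

\begin{thm}\label{sandwich}
Let $X$ be an $n$-dimensional variety over any field, let $H$ be very ample, and put $d=H^n$. For every line bundle $M$ on $X$,
\[
h^0(M-nH)\le\frac{\vol(M)}{n!}\le h^0\big(M+(d-1)H\big).
\]
\end{thm}

\begin{proof}
We may assume that the field is algebraically closed. In characteristic $p$, tensor the injections of Lemma \ref{frob} with $M$ and use the projection formula. Since $h^0(M+jH)$ is nondecreasing in $j$, we obtain
\[
q^nh^0(M-nH)\le h^0(qM)\le q^nh^0\big(M+(d-1)H\big).
\]
Divide by $q^n$ and let $q\to\infty$.

In characteristic zero, spread $X$, $H$ and $M$ out over a finitely generated $\Z$-subalgebra of the field. We may assume that the family is flat with geometrically integral fibers and that $H$ is relatively very ample. Fix an integer $k\ge1$. On a closed fiber, apply the case already proved to $M$ and to $kM$. As $\vol(kM)=k^n\vol(M)$ on that fiber, we get
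\[
h^0(M-nH)\le\frac{h^0(kM+(d-1)H)}{k^n},\qquad
\frac{h^0(kM-nH)}{k^n}\le h^0\big(M+(d-1)H\big).
\]
Only four line bundles occur here. On a general closed fiber they have the same $h^0$ as on $X$, so both inequalities hold on $X$. Let $k\to\infty$ and use Proposition \ref{basic} (iii).
\end{proof}

\begin{notation}\label{hm}
Let $\sX\to S$ be a flat projective morphism whose fibers are varieties of dimension $n$, where $S$ is a connected affine Noetherian scheme. Let $D$ be an $\R$-divisor on $\sX$. Write $D=\sum d_iL_i$ with $d_i\in\R$ and $L_i$ relatively very ample, and put $H=\sum L_i$. The degree $d=H_s^n$ does not depend on $s\in S$. For $m\ge1$, put
\[
M_m=\sum_i\lceil md_i\rceil L_i+(d-1)H,\qquad
h_m(s)=\frac{h^0(X_s,(M_m)_s)}{m^n/n!}.
\]
\end{notation}

\begin{prop}\label{approx}
For all $s\in S$ and $m\ge1$,
\[
\vol(D_s)\le h_m(s)\le\vol\Big(D_s+\frac{n+d}{m}H_s\Big).
\]
In particular, $\vol(D_s)=\inf_m h_m(s)$.
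\end{prop}

\begin{proof}
We work on $X_s$ and put $M'=\sum\lceil md_i\rceil L_i$. Both $M'-mD$ and $mD+H-M'$ are nonnegative combinations of the $L_i$. Apply the right inequality of Theorem \ref{sandwich} to $M'$ and the left one to $M_m+nH$. This gives
\[
\vol(mD)\le\vol(M')\le n!\,h^0(M_m)\le\vol(M_m+nH)\le\vol\big(mD+(n+d)H\big).
\]
Divide by $m^n$. The last assertion follows from the continuity of the volume on $X_s$.
\end{proof}

\begin{cor}\label{usc}
Let $\sX\to S$ be a flat projective morphism of Noetherian schemes whose fibers are varieties, and let $D$ be an $\R$-divisor on $\sX$. Then $s\mapsto\vol(D_s)$ is upper semicontinuous in the Zariski topology.
\end{cor}

\begin{proof}
The assertion is local on $S$, so we may use Notation \ref{hm}. Each $h_m$ is upper semicontinuous, and so is the infimum of the $h_m$.
\end{proof}

\section{Convergence of volumes}

We return to a global field $K$ and combine the two preceding sections.

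\begin{thm}\label{main}
Let $D$ be an $\R$-divisor on a variety $X$ over $K$. Fix a model, and put $\delta(\p)=\vol(D_\p)-\vol(D)$. Then $\delta(\p)\ge0$ for all $\p$, and there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<\varepsilon\le1$, we have $\sum_{\delta(\p)\ge\varepsilon}\log\Np\le C\varepsilon^{-2}$.
\item[(ii)] For every $\p$, we have $\delta(\p)\le C(\log\Np)^{-1/2}$.
\item[(iii)] For $0<\theta<1/2$ and $x\ge1$, at most $Cx^{2\theta}$ primes of norm at most $x$ satisfy $\delta(\p)\ge\Np^{-\theta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Nonnegativity follows from Corollary \ref{usc}. For (i), we may discard finitely many primes at the cost of enlarging $C$. We use Notation \ref{hm} and assume that Proposition \ref{height} holds for the $L_i$. Let $\eta$ be the generic point of $\Spec A$.

The volume on $X$ is locally Lipschitz. Hence there is $C_1\ge1$, independent of $\varepsilon$, such that $m=\lceil C_1/\varepsilon\rceil$ satisfies
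\[
h_m(\eta)\le\vol\Big(D+\frac{n+d}{m}H\Big)\le\vol(D)+\frac\varepsilon2 .
\]
If $\delta(\p)\ge\varepsilon$, then $h_m(\p)\ge\vol(D_\p)\ge\vol(D)+\varepsilon$ by Proposition \ref{approx}. Therefore
\[
h^0(X_\p,(M_m)_\p)-h^0(X,M_m)\ge\frac{\varepsilon m^n}{2\,n!}.
\]
At all other primes the left side is nonnegative. The coefficients of $M_m$ in terms of the $L_i$ are $O(m)$, so Proposition \ref{height} gives
\[
\frac{\varepsilon m^n}{2\,n!}\sum_{\delta(\p)\ge\varepsilon}\log\Np\le C_2m^{n+1}.
\]
Since $m\le2C_1/\varepsilon$, this proves (i).

By (i), only finitely many primes have $\delta(\p)>1$. For any other prime with $\delta(\p)>0$, take $\varepsilon=\delta(\p)$ in (i). This proves (ii) after enlarging $C$. For (iii), take $\varepsilon=x^{-\theta}$ and use $\log\Np\ge\log2$.
\end{proof}

We give two applications to invariants of ideals.

\begin{defn}
The \emph{epsilon multiplicity} of an ideal $\ba$ in an $n$-dimensional Noetherian local ring $(R,\m)$ is
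\[
\epsilon(\ba)=\limsup_{m\to\infty}\frac{\ell\big(H^0_\m(R/\ba^m)\big)}{m^n/n!}.
\]
\end{defn}

\begin{cor}\label{eps}
Let $X$ be a normal variety over a number field $K$, let $x\in X(K)$, and let $\ba$ be a nonzero ideal sheaf. Take epsilon multiplicities at $x$ and at its reductions. After discarding finitely many primes, all the conclusions of Theorem \ref{main} hold for $\delta(\p)=\epsilon(\ba_\p)-\epsilon(\ba)$.
\end{cor}

\begin{proof}
We express $\epsilon$ as a difference of volumes, as in \cite{CHST} and \cite{Fu}. Let $\mu\colon Y\to X$ be a resolution with $\ba\sO_Y=\sO_Y(-E)$. Let $E'$ be obtained from $E$ by deleting the components that map to $x$. Choose an ample line bundle $H_0$ such that $\ba\otimes H_0$ is globally generated, and put $H=2H_0$. Outside a finite set of primes, $X_\p$ is normal and the reductions of these data have the same properties. We claim that, on $X$ and on each such $X_\p$,
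\begin{equation}\label{epsvol}
\epsilon(\ba)=\vol(\mu^*H-E')-(\mu^*H-E)^n.
\end{equation}

Let $\bb_m$ be the saturation of $\ba^m$ with respect to the ideal of $x$. On the blow-up of $\ba$, the pullback of $H$ minus the exceptional divisor is ample. By Serre vanishing, $H^1(\ba^m\otimes mH)=0$ for $m\gg0$, and then
\[
\ell(\bb_m/\ba^m)=h^0(\bb_m\otimes mH)-h^0(\ba^m\otimes mH).
\]
The integral closure of $\ba^m$ is $\mu_*\sO_Y(-mE)$, and its saturation is $\mu_*\sO_Y(-mE')$. Since the normalization of the Rees algebra is finite, there is $c$, depending on the fiber, such that
\[
\mu_*\sO_Y(-(m+c)E)\subseteq\ba^m\subseteq\mu_*\sO_Y(-mE)
\]
for all $m$. Saturating gives the same inclusions with $E'$ and $\bb_m$ in place of $E$ and $\ba^m$. As $\mu^*H-E$ is nef, Proposition \ref{basic} now gives \eqref{epsvol}.

The intersection number in \eqref{epsvol} is the same on every fiber. It remains to apply Theorem \ref{main} to $\mu^*H-E'$ on $Y$.
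\end{proof}

\begin{defn}
Let $Z\subsetneq\PP^n$ be a nonempty reduced closed subscheme with homogeneous ideal $I$. Its \emph{Waldschmidt constant} is $\widehat\alpha(Z)=\inf_m\alpha(I^{(m)})/m$, where $\alpha$ denotes the least degree of a nonzero form in an ideal.
\end{defn}

\begin{cor}\label{wald}
If $Z$ is defined over a number field, then there is $C$ such that, for all but finitely many $\p$,
\[
0\le\widehat\alpha(Z)-\widehat\alpha(Z_\p)\le C(\log\Np)^{-1/(2n)}.
\]
\end{cor}

\begin{proof}
A finite extension of $K$ does not change the Waldschmidt constants and does not decrease the norms of primes. We may therefore assume that the components $Z_j$ of $Z$ are geometrically irreducible. Take a smooth birational model $Y\to\PP^n$ which is the blow-up of $Z_j$ over the generic point of each $Z_j$. Let $E$ be the sum of the corresponding prime divisors, and let $H$ be the pullback of $\sO(1)$.

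Then $H^0(Y,aH-mE)$ is the degree $a$ part of $I^{(m)}$ for all $a,m\ge0$. Since $H$ is big, $\widehat\alpha(Z)$ is the least $t$ for which $tH-E$ is pseudoeffective. The description of $Y$ and $E$ persists modulo all but finitely many primes, and hence so does this formula.

Put $t=\widehat\alpha(Z)$. For $t'>t$, the divisor $t'H-E$ is big, and so is its reduction by Corollary \ref{usc}. Thus $\tau=t-\widehat\alpha(Z_\p)$ is nonnegative. We have $\vol(tH-E)=0$, whereas
\[
\vol\big((tH-E)_\p\big)\ge\vol(\tau H_\p)=\tau^n.
\]
The assertion follows from Theorem \ref{main} (ii).
\end{proof}

We finish with a lower bound for the error. The construction combines the classical description of $(-2)$-curves on an anticanonical surface by their restrictions to the anticanonical curve (see \cite{Ha}) with Cutkosky's use of split projective bundles \cite{Cu86}.

\begin{thm}\label{example}
Let $K$ be a global field, and let $b\in K^\times$ be an element which is not a root of unity. There are a smooth projective rational fourfold $X$ over $K$ and a line bundle $L$ on $X$ such that, for all but finitely many $\p$,
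\[
\vol(L_\p)-\vol(L)\ge\frac{3}{160\,N^5},
\]
where $N$ is the multiplicative order of $b$ modulo $\p$.
\end{thm}

\begin{proof}
The map $a\mapsto(a:a^2:a^3-1)$ identifies $\mathbb{G}_m$ with the smooth locus of the nodal cubic $xyz=y^3-x^3$. Three points are collinear exactly when their product is $1$, and $\operatorname{Pic}^0$ of the cubic is $\mathbb{G}_m$. Choose $b_1,\dots,b_7\in K^\times$ such that $b,b_1,\dots,b_7$ are multiplicatively independent, and put
\[
(a_1,\dots,a_9)=\Big(b_1,\ b_2,\ \frac1{b_1b_2},\ b_3,\ \dots,\ b_7,\ \frac{b}{b_3\cdots b_7}\Big).
\]
Let $S$ be the blow-up of $\PP^2$ at these nine points, with line class $\ell$ and exceptional curves $E_1,\dots,E_9$. Let $\Gamma\sim-K_S$ be the strict transform of the cubic. Put $B=\ell-E_1-E_2-E_3$ and $E=E_9$. Then $\Gamma$ is nef, and
\[
\Gamma^2=\Gamma\cdot B=B\cdot E=0,\qquad B^2=-2,\qquad E^2=-1,\qquad\Gamma\cdot E=1.
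\]
A class $k\ell-\sum m_iE_i$ orthogonal to $\Gamma$ restricts trivially to $\Gamma$ if and only if $\prod a_i^{m_i}=1$. All of this remains true modulo all but finitely many primes.

Let $X$ be the projective bundle of $\sO_S(\Gamma)\oplus\sO_S(\Gamma-B)\oplus\sO_S(\Gamma+E)$, and let $L=\sO_X(1)$. Then
\[
h^0(mL)=\sum_{i,j\ge0,\ i+j\le m}h^0(S,m\Gamma-iB+jE).
\]
Put $D(x,y)=\Gamma-xB+yE$. By Theorem \ref{sandwich} on $S$ and the continuity of the volume, the $(i,j)$-th summand is $\frac{m^2}{2}\vol(D(i/m,j/m))+o(m^2)$, uniformly in $i$ and $j$. Hence
\begin{equation}\label{integral}
\vol(L)=12\iint_{x,y\ge0,\ x+y\le1}\vol\big(D(x,y)\big)\,dx\,dy,
\end{equation}
and the same formula holds for the reductions.

We first show that $\vol(D(x,y))=0$ over $K$ when $x>0$ and $0\le y<x^2$. We work over $\overline K$. By adjunction, every curve of negative self-intersection on $S$ is a $(-1)$-curve or a $(-2)$-curve. A $(-2)$-curve is disjoint from $\Gamma$. By the choice of the $a_i$, its class is a multiple of $B$, and hence equals $B$. For a real number $k>0$, put
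\[
F=E-kB+(k^2+1)\Gamma.
\]
Then $F^2=F\cdot\Gamma=1$, $F\cdot B=2k$ and $F\cdot E=k^2$. By the Hodge index theorem, $F$ is nonnegative on curves of nonnegative self-intersection. If $G$ is a $(-1)$-curve, then $(F-G)\cdot\Gamma=0$, and so $0\ge(F-G)^2=-2F\cdot G$. Therefore $F$ is nef. For $k=1/x$,
\[
F\cdot D(x,y)=1-2kx+k^2y=\frac{y}{x^2}-1<0.
\]
Thus $D(x,y)$ is not pseudoeffective.

Next we show that $Z=N\Gamma-B$ is effective on $S_\p$. Since $\prod a_i=b$ and $a_1a_2a_3=1$, the restriction of $Z$ to $\Gamma_\p$ is trivial. We have $Z\cdot\ell=3N-1>0$, so Serre duality gives $H^2(Z)=H^2(Z-\Gamma)=0$. The restriction sequence then shows that $H^1(Z)$ surjects onto $H^1(\Gamma_\p,\sO)\ne0$. As $\chi(Z)=0$, we get $h^0(Z)=h^1(Z)\ge1$.

Let $0<x\le1/(2N)$ and $0\le y<x^2$. On $S_\p$ we have
\[
D(x,y)=\Big(\frac12\Gamma+yE\Big)+xZ+\Big(\frac12-Nx\Big)\Gamma.
\]
The first term is nef, with self-intersection $y-y^2\ge y/2$, and the other two are effective. Hence $\vol(D(x,y)_\p)\ge y/2$ in this region. Outside it, the integrand in \eqref{integral} does not decrease under reduction, by Corollary \ref{usc}. Therefore
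\[
\vol(L_\p)-\vol(L)\ge12\int_0^{1/(2N)}\!\!\int_0^{x^2}\frac y2\,dy\,dx=\frac{3}{160\,N^5}.\qedhere
\]
\end{proof}

\begin{cor}
In each of the following cases, there is $c>0$ such that the line bundle of Theorem \ref{example} satisfies $\vol(L_\p)-\vol(L)\ge c(\log\Np)^{-5}$:
\begin{enumerate}
\item[(i)] $K=\F_2(t)$ and $b=t$, for infinitely many primes $\p$;
\item[(ii)] $K=\Q$ and $b=2$, for every sufficiently large Mersenne prime.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $N=3^j$. Since $2$ is a primitive root modulo $N$, the $N$-th cyclotomic polynomial is irreducible over $\F_2$, of degree $2N/3$. The element $t$ has order $N$ modulo this polynomial. For (ii), the order of $2$ modulo $2^N-1$ is $N$.
\end{proof}

\begin{rem}
Over number fields, we have not shown unconditionally that the error can exceed every negative power of $\Np$. By Theorem \ref{example}, a power-saving bound for that example over $\Q$ would force all prime factors of $2^N-1$ to be bounded by a polynomial in $N$. By Theorem \ref{main} (iii), a power-saving bound does always hold outside a set of primes of density zero.
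\end{rem}

\begin{rem}
The proof of Theorem \ref{main} uses that the multiples $mL$ exist on the model and that $\vol(mL_\p)=m^n\vol(L_\p)$. Hilbert--Kunz multiplicities are governed by Frobenius pullbacks of vector bundles of higher rank, for which we have no substitute for $mL$. This is why the argument does not prove their convergence.
\end{rem}

\begin{ques}
Can $\varepsilon^{-2}$ in Theorem \ref{main} (i) be replaced by $\varepsilon^{-1}$?
\end{ques}

\end{document}
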